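\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Good Sequences via Diagonal Dominance]{Good Rough Path Sequences via
Diagonal Dominance, with Applications to Anticipating Fractional Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coutin, Friz and Victoir showed that the rough path solution of an equation
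with anticipating coefficients, driven by Brownian motion or by fractional
Brownian motion with Hurst parameter above $1/4$, is a Stratonovich solution.
The hard step is that piecewise linear approximations form a good rough path
sequence. We give a short proof, which rests on Chen's relation and on the
diagonal dominance of the covariance matrix of the increments. It treats all
$H\in(1/4,1/2]$ and all subdivisions at once, constructs the canonical lift on
the way, and gives an explicit rate.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $d$-dimensional fractional Brownian motion on $[0,1]$, defined on
a complete probability space, with Hurst parameter $H\in(1/4,1/2]$. Its
components are independent centered Gaussian processes starting at $0$, and the
increments $X_{s,t}=X_t-X_s$ satisfy $\E (X^i_{s,t})^2=|t-s|^{2H}$. The value
$H=1/2$ gives Brownian motion. We study the equation
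\begin{equation}\label{SDE}
y_t=y_0+\int_0^tV_0(y_u)\,du+\int_0^tV(y_u)\circ dX_u ,
\end{equation}
in which $y_0$ and the vector fields $V_0$, $V=(V_1,\dots,V_d)$ are random and
may depend on the whole trajectory of $X$.

The last integral has the following meaning (see \cite{Nu}). For a subdivision
$D$, call \emph{cells} the closed intervals between consecutive points, and let
$|D|$ be the largest length of a cell. Let $X^D$ be the path which agrees with
$X$ on $D$ and is linear on each cell. Then $\int_0^tz\circ dX$ is the limit in
probability of
\begin{equation}\label{Strat}
\int_0^tz_u\,dX^D_u=\sum_{[a,b]\text{ cell of }D}
\Big(\frac1{b-a}\int_a^bz_u\,du\Big)X_{a,b},
\end{equation}
provided this limit exists along all sequences of subdivisions of $[0,t]$ with
mesh tending to $0$.

For Brownian motion, Ocone and Pardoux \cite{OP} solved (\ref{SDE}) by
Malliavin calculus when $y_0$ and $V_0$ anticipate. Rough path theory \cite{Ly}
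produces a candidate solution for arbitrary random coefficients, once $X$ is
lifted to the rough path $\bX$ of Coutin and Qian \cite{CQ}. The main theorem of
Coutin, Friz and Victoir \cite{CFV} is that this candidate does solve
(\ref{SDE}). They reduce the matter, by a deterministic argument, to the
convergence of the joint lift of $X^D\oplus X$ to the lift of $X\oplus X$; they
call approximations with this property \emph{good}. For $H<1/2$ they check the
property in two appendices, using the Volterra kernel of $X$, Skorokhod
integrals, and a case analysis of the third level. The published version
\cite{CFV2} retains only the Brownian case.

The convergence of the lift of $X^D$ alone has since received better proofs.
Friz and Victoir \cite[Chapter 15]{FV} use two-dimensional Young integration;
see \cite{FR} for rates. The shortest proof we know is that of Gassiat and Klose
\cite{GK}, who combine the Poincar\'e inequality on Wiener space with Young
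translation of rough paths and variation estimates for Cameron--Martin paths.
These theorems assume independent components, so they do not cover
$X^D\oplus X$ as stated. Liu, Selk and Tindel \cite{LST} treat trapezoidal sums,
which are close relatives of (\ref{Strat}), by Malliavin calculus,
two-dimensional Young estimates and discrete sewing.

The proof given here needs no Young integral, Cameron--Martin space, kernel or
Skorokhod integral, and it never distinguishes between patterns of indices. The
covariance matrix of the increments of $X$ is diagonally dominant. It follows
that polynomial functionals of the increments over disjoint intervals add up,
in variance, almost as if they were independent (Lemma \ref{orth}). Chen's
relation and a bisection then show that \emph{any} two lifts which are local,
have the natural size and have centered area on each cell of $D$ are close
(Lemma \ref{compare}). Used once, this statement constructs $\bX$. Used a second
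time, it proves that the approximations are good. We import three general
results: hypercontractivity, Kolmogorov's criterion, and the continuity of the
It\^o map.

Several ingredients have a history. The deterministic reduction (Proposition
\ref{stable}) is a condensed form of the argument of \cite{CFV}. From \cite{GK}
we take the idea of using the Poincar\'e inequality, together with the vanishing
of the means at odd levels. Lemma \ref{orth} is a Gaussian decoupling inequality
in the tradition of \cite{KLS}; once the matrix inequality in its proof is
known, it can also be obtained by linearizing \cite[Theorem 1]{CDP}. The sign of
the correlations of $X$ was exploited for rough paths in \cite{FGGR}. Lemma
\ref{sew} is an analogue of L\^e's stochastic sewing lemma \cite{Le}, with
locality in the place of a martingale structure. Riedel and Xu \cite{RX} derived
third level distance bounds from the first two levels, and Chevyrev and Ferrucci
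\cite{CF} classified the local lifts of $X$ by means of Chen's relation and
chaos expansions.

Section 2 fixes notation and states the rough path results we import. Section 3
contains the deterministic reduction and the proof that piecewise linear
approximations are good (Theorem \ref{good}). In Section 4 we conclude that the
rough path solution solves (\ref{SDE}) (Theorem \ref{main}).

\section{Rough Paths}

\subsection{Notation and distances}

Let $G^N(\R^m)$ be the free nilpotent group of step $N$, seen inside the
truncated tensor algebra, which carries the Euclidean tensor norms. For a
continuous path $\bx:[0,1]\to G^N(\R^m)$ we write
$\bx_{s,t}=\bx_s^{-1}\otimes\bx_t$, and $\bx^k_{s,t}$ for its component in
$(\R^m)^{\otimes k}$. For a function $R$ of two times, put
$\delta R_{s,u,t}=R_{s,t}-R_{s,u}-R_{u,t}$. Chen's relation reads
\begin{equation}\label{Chen}
\delta\bx^k_{s,u,t}=\sum_{0<j<k}\bx^j_{s,u}\otimes\bx^{k-j}_{u,t}.
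\end{equation}
A Lipschitz path $x$ has a lift $S(x)$, given by its iterated integrals. Over an
interval where $x$ is linear, $S(x)_{s,t}=\exp(x_{s,t})$. For $0<\alpha\le1$ and
paths with a common starting point, let
\[
\rho_\alpha(\bx,\by)=\max_{1\le k\le N}\ \sup_{s<t}
\frac{|\bx^k_{s,t}-\by^k_{s,t}|}{(t-s)^{k\alpha}},
\qquad |\bx|_\alpha=\rho_\alpha(\bx,1).
\]
The \emph{geometric $\alpha$-H\"older rough paths} are the $\rho_\alpha$-limits
of lifts of Lipschitz paths. Those with a given starting point form a complete
metric space.

The results of \cite{CFV} are phrased with $N=[p]$, the control
$\omega(s,t)=t-s$, and the distance
\[
d_{\omega,p}(\bx,\by)=\sup_{s<t}
\frac{\|\bx_{s,t}^{-1}\otimes\by_{s,t}\|}{(t-s)^{1/p}},
\qquad \|g\|=\max_{1\le k\le N}(k!\,|g^k|)^{1/k}.
\]
Dilate the increments by $(t-s)^{-1/p}$ and use the identity
$g^{-1}\otimes h-1=g^{-1}\otimes(h-g)$. This gives
\begin{equation}\label{metrics}
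d_{\omega,p}(\bx,\by)\le C(1+|\bx|_{1/p})^N
\max\big\{\rho_{1/p}(\bx,\by),\ \rho_{1/p}(\bx,\by)^{1/N}\big\}.
\end{equation}
The identity $h-g=g\otimes(g^{-1}\otimes h-1)$ shows in the same way that
convergence for $d_{\omega,p}$ implies convergence for $\rho_{1/p}$. We
therefore work with $\rho$.

We write $\|\cdot\|_q$ for the $L^q$ norm, $1\le q<\infty$. We shall use
Kolmogorov's criterion in the following form \cite[Theorem A.13]{FV}.

\begin{theorem}\label{Kolm}
Let $\bA,\bB$ be random continuous paths in $G^N(\R^m)$, let
$0<\alpha<\beta\le1$ and $\varepsilon>0$. Suppose that for all $q$, $k\le N$ and
$s<t$,
\[
\|\bA^k_{s,t}\|_q+\|\bB^k_{s,t}\|_q\le C_q(t-s)^{k\beta},\qquad
\|\bA^k_{s,t}-\bB^k_{s,t}\|_q\le C_q\,\varepsilon\,(t-s)^{k\beta}.
\]
Then $\big\||\bA|_\alpha\big\|_q\le C'_q$ and
$\|\rho_\alpha(\bA,\bB)\|_q\le C_q'\varepsilon$ for all $q$, where $C'_q$
depends only on $q,\alpha,\beta,N,m$ and the constants $(C_r)_{r\ge1}$.
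\end{theorem}

\subsection{Rough differential equations}

A vector field is $\Lip(\gamma)$ if it is bounded, with bounded derivatives up
to the largest integer $n<\gamma$, the $n$-th being $(\gamma-n)$-H\"older. The
next statement is Lyons' universal limit theorem \cite{Ly}, in its version with
a drift \cite{LV}, \cite[Section 12.1]{FV}.

\begin{theorem}\label{ULT}
Let $p\ge1$, $N=[p]$, $\varepsilon>0$ and $y_0\in\R^e$. Let $V_0$ be a
$\Lip(1+\varepsilon)$ vector field and $V_1,\dots,V_m$ be $\Lip(p+\varepsilon)$
vector fields on $\R^e$. For a Lipschitz path $x$ in $\R^m$, let $y$ solve
$dy=V_0(y)\,dt+V(y)\,dx$ from $y_0$. Then the map $S(x)\mapsto S(y)$ extends to
a $\rho_{1/p}$-continuous map on geometric $1/p$-H\"older rough paths.
\end{theorem}

The image $\by$ of $\bx$ is by definition the \emph{rough path solution} driven
by $\bx$. We write $y$ for its first level.

\section{Good Rough Path Sequences}

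\subsection{Joint lifts}

Let $h$ be a Lipschitz path in $\R^d$ and $\bx$ a geometric $\alpha$-H\"older
rough path over $\R^d$. In the truncated tensor algebra over $\R^d\oplus\R^d$,
place $h$ in the first summand and $\bx$ in the second, and set
\begin{multline}\label{joint}
S'(h,\bx)_{s,t}=\bx_{s,t}\\
+\sum_{j=1}^N\int_{s<u_1<\dots<u_j<t}
\bx_{s,u_1}\otimes\dot h_{u_1}\otimes\bx_{u_1,u_2}\otimes\cdots\otimes
\dot h_{u_j}\otimes\bx_{u_j,t}\;du_1\cdots du_j .
\end{multline}
If $\bx=S(x)$, this is $S(h\oplus x)_{s,t}$: sort the terms of each iterated
integral according to the positions of $dh$, and apply Fubini's theorem. Each
integration in (\ref{joint}) contributes a factor $t-s\le(t-s)^\alpha$, so
$S'(h,\cdot)$ is $\rho_\alpha$-continuous. It is thus the continuous extension
of $S(x)\mapsto S(h\oplus x)$, which is how it is defined in \cite{CFV}.
Likewise, $S(x)\mapsto S(x\oplus x)$ extends to a continuous map $S''$, namely
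the map induced on tensors by $v\mapsto v\oplus v$.

\begin{definition}[\cite{CFV}]
Let $N=[p]$ and let $\bx$ be a geometric $1/p$-H\"older rough path. Lipschitz
paths $h_n$ form a \emph{good $p$-rough path sequence} for $\bx$ if
$S'(h_n,\bx)\to S''(\bx)$ for $\rho_{1/p}$, or equivalently for $d_{\omega,p}$.
\end{definition}

\subsection{Good sequences and differential equations}

\begin{proposition}\label{stable}
In the setting of Theorem \ref{ULT}, let $\by$ be the solution driven by $\bx$,
and let $(h_n)$ be a good $p$-rough path sequence for $\bx$. Put
\[
z^n_t=y_0+\int_0^tV_0(y_u)\,du+\int_0^tV(y_u)\,dh_n(u).
\]
Then $S(z^n)\to\by$ for $\rho_{1/p}$.
\end{proposition}

\begin{proof}
Consider the system, driven by $h\oplus x$ and started at $(y_0,y_0)$,
\[
dz=V_0(y)\,dt+V(y)\,dh,\qquad dy=V_0(y)\,dt+V(y)\,dx.
\]
By Theorem \ref{ULT}, the map $S(h\oplus x)\mapsto S(z)$ has a continuous
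extension $\Phi$. Take Lipschitz paths $x_l$ with $S(x_l)\to\bx$, and let $y_l$
solve the second equation with $x=x_l$. Then $S(y_l)\to\by$.

For the driver $x_l\oplus x_l$ we have $z=y_l$. Hence $\Phi(S''(\bx))=\by$. For
the driver $h_n\oplus x_l$ we have $\dot z=V_0(y_l)+V(y_l)\dot h_n$, which tends
to $\dot z^n$ in $L^\infty$ as $l\to\infty$. Hence $\Phi(S'(h_n,\bx))=S(z^n)$.
The continuity of $\Phi$ finishes the proof.
\end{proof}

\subsection{Piecewise linear approximations of fractional Brownian motion are
good}

In this subsection $N=3$; for $H>1/3$ the third level can be discarded at the
end. We set
\[
\eta=2H-\tfrac12\in(0,H],
\]
and denote by $\Delta_n$ the dyadic subdivision of $[0,1]$ with mesh $2^{-n}$.
Constants $C$ may change from line to line, but never depend on a subdivision or
on times.

\begin{theorem}\label{good}
Let $H\in(1/4,1/2]$, $0<\alpha<H$, and $0<\kappa\le\eta$ with $\kappa<H-\alpha$.
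\begin{enumerate}
\item[(i)] The paths $S(X^{\Delta_n})$ converge for $\rho_\alpha$, almost surely
and in every $L^q$, to a geometric rough path $\bX$.
\item[(ii)] For every $q$ and every subdivision $D$ of $[0,1]$,
\[
\big\|\rho_\alpha\big(S'(X^D,\bX),S''(\bX)\big)\big\|_q\le C|D|^\kappa .
\]
\item[(iii)] Let $1/H<p<[1/H]+1$, and truncate at level $[p]$. If $|D^n|\to0$,
then
\[
d_{\omega,p}\big(S'(X^{D^n},\bX),S''(\bX)\big)\to0
\]
in every $L^q$ and in probability. If $\sum_n|D^n|^r<\infty$ for some $r>0$, as
happens for $D^n=\Delta_n$, then $(X^{D^n})$ is almost surely a good $p$-rough
path sequence for $\bX$.
\end{enumerate}
\end{theorem}

The limit in (i) is, by its definition, the canonical lift of \cite{CQ}; for
$H=1/2$ it is the usual Stratonovich lift. The proof of the theorem takes three
lemmas.

For an interval $I\subset[0,1]$ and $k\le3$, let $\cP_k(I)$ be the closure in
$L^2$ of the homogeneous polynomials of degree $k$ in the variables $X^i_{u,v}$,
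$u,v\in I$. A random tensor belongs to $\cP_k(I)$ if its coordinates do, and we
write $\Var F=\E|F-\E F|^2$. Since $X$ and $-X$ have the same law, the elements
of $\cP_1(I)$ and $\cP_3(I)$ are centered. Hypercontractivity
\cite[Theorem 5.10]{Ja} gives $\|F\|_q\le C_q\|F\|_2$ on $\cP_k([0,1])$.
Consequently, if $F\in\cP_j(I)$, $G\in\cP_k(I)$ and $j+k\le3$, then
\begin{equation}\label{product}
F\otimes G\in\cP_{j+k}(I),\qquad\|F\otimes G\|_2\le C\|F\|_2\|G\|_2 .
\end{equation}

\begin{lemma}\label{orth}
If the intervals $I_1,\dots,I_n$ have disjoint interiors and
$F_j\in\cP_k(I_j)$, then
\[
\Var\sum_jF_j\le6\sum_j\Var F_j .
\]
\end{lemma}

\begin{proof}
We may assume that the $F_j$ are real polynomials. Take a subdivision of $[0,1]$
containing all the times involved and the endpoints of the $I_j$. Let $\xi$ be
the vector of the increments of all components of $X$ over its cells, and
$\Gamma$ the covariance matrix of $\xi$. Group the coordinates of $\xi$ into one
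block for each $I_j$ and one block for the rest. Then $F_j=f_j(\xi)$, where the
polynomial $f_j$ involves only the $j$-th block.

For $a<b\le s<t$, the concavity and monotonicity of $u\mapsto u^{2H}$ give
\begin{align*}
2\,\E X^i_{a,b}X^i_{s,t}&=\big[(t-a)^{2H}-(t-b)^{2H}\big]
-\big[(s-a)^{2H}-(s-b)^{2H}\big]\le0,\\
2\,\E X^i_{a,b}X^i_{0,1}&=\big[b^{2H}-a^{2H}\big]
+\big[(1-a)^{2H}-(1-b)^{2H}\big]\ge0 .
\end{align*}
So $\Gamma$ has nonpositive entries off the diagonal and nonnegative row sums.
It is therefore diagonally dominant: each diagonal entry is at least the sum of
the absolute values of the other entries in its row. Change the sign of every
entry of $\Gamma$ that joins two different blocks. The resulting symmetric
matrix $\Gamma'$ is still diagonally dominant, hence positive semidefinite. If
$v=\sum_jv_j$ with $v_j$ supported in the $j$-th block, we obtain
\begin{equation}\label{matrix}
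\langle\Gamma v,v\rangle\le\langle(\Gamma+\Gamma')v,v\rangle
=2\sum_j\langle\Gamma v_j,v_j\rangle .
\end{equation}

For any polynomial $f$ of degree at most $3$,
\begin{equation}\label{Poincare}
\Var f(\xi)\le\E\langle\Gamma\nabla f(\xi),\nabla f(\xi)\rangle\le3\Var f(\xi).
\end{equation}
Indeed, if $c_\nu$ are the coefficients of $f\circ\Gamma^{1/2}$ in the
orthonormal Hermite basis, then the variance is $\sum_{\nu\ne0}c_\nu^2$ and the
middle term is $\sum_\nu|\nu|c_\nu^2$. Now apply the left half of
(\ref{Poincare}) to $\sum_jf_j$, then (\ref{matrix}) to $v_j=\nabla f_j(\xi)$,
and finally the right half of (\ref{Poincare}) to each $f_j$.
\end{proof}

\begin{lemma}\label{sew}
Let $D$ be a subdivision and $\theta>1/2$. For $s\le t$ in $D$, let
$R_{s,t}\in\cP_k([s,t])$, with $R_{s,s}=0$. Suppose that
\[
\|R_{a,b}\|_2\le M(b-a)^\theta,\qquad\|\delta R_{s,u,t}\|_2\le M(t-s)^\theta
\]
for all cells $[a,b]$ and all $s\le u\le t$ in $D$. Then
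$\|R_{s,t}-\E R_{s,t}\|_2\le C_\theta M(t-s)^\theta$ for all $s\le t$ in $D$.
\end{lemma}

\begin{proof}
Given $J=[u,v]$ with $u<v$ in $D$, choose a cell $[a,b]\subset J$ containing the
midpoint of $J$. The \emph{children} of $J$ are those of the intervals $[u,a]$
and $[b,v]$ that are not reduced to a point. Their lengths are at most $|J|/2$.
The random variable
\[
F_J=R_{u,v}-R_{u,a}-R_{b,v}=R_{a,b}+\delta R_{u,a,v}+\delta R_{a,b,v}
\]
lies in $\cP_k(J)$, and $\|F_J\|_2\le3M|J|^\theta$.

Start from $\mathcal J_0=\{[s,t]\}$, and let $\mathcal J_{n+1}$ consist of the
children of the members of $\mathcal J_n$. Each step removes a cell, so the
process stops, and $R_{s,t}=\sum_n\sum_{J\in\mathcal J_n}F_J$. The members of
$\mathcal J_n$ have disjoint interiors and lengths at most $2^{-n}(t-s)$. By
Lemma \ref{orth},
\[
\Var\sum_{J\in\mathcal J_n}F_J\le54M^2\sum_{J\in\mathcal J_n}|J|^{2\theta}
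\le54M^2\,2^{-n(2\theta-1)}(t-s)^{2\theta}.
\]
Take square roots and sum over $n$.
\end{proof}

In what follows, $Z$ stands for either $X$ or $X\oplus X$.

\begin{definition}
A random continuous $G^3$-valued path $\bA$, starting at $1$, is a
\emph{$D$-local lift} of $Z$ with constant $K$ if, for every cell $[a,b]$ of $D$,
\begin{gather}
\bA^k_{s,t}\in\cP_k([a,b]),\quad\|\bA^k_{s,t}\|_2\le K(t-s)^{kH}
\quad(k\le3,\ a\le s\le t\le b),\label{L1}\\
\bA^1_{a,b}=Z_{a,b},\qquad
\E\bA^2_{a,b}=\tfrac12\,\E\big(Z_{a,b}\otimes Z_{a,b}\big).\label{L2}
\end{gather}
\end{definition}

The matrix $\E(X_{s,u}\otimes X_{u,t})$ is a multiple of the identity, so
$\E(Z_{s,u}\otimes Z_{u,t})$ is symmetric. By (\ref{Chen}), the identities
(\ref{L2}) therefore pass from two adjacent intervals to their union. For a
$D$-local lift they thus hold for all $a<b$ in $D$. Similarly, (\ref{Chen}) and
(\ref{product}) give $\bA^k_{s,t}\in\cP_k([s,t])$ for $s<t$ in $D$, and
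$\bA^k_{s,t}\in\cP_k([0,1])$ for all $s<t$.

\begin{lemma}\label{compare}
Let $\bA,\bB$ be $D$-local lifts of $Z$ with constant $K$. Then, for $k\le3$ and
all $0\le s<t\le1$,
\begin{align}
\|\bA^k_{s,t}\|_2+\|\bB^k_{s,t}\|_2&\le C(t-s)^{kH},\label{size}\\
\|\bA^k_{s,t}-\bB^k_{s,t}\|_2&\le C|D|^\eta(t-s)^{kH-\eta},\label{diff}
\end{align}
where $C$ depends only on $K,H,d$. For $\alpha,\kappa$ as in Theorem \ref{good}
and every $q$,
\begin{equation}\label{holder}
\big\||\bA|_\alpha\big\|_q\le C',\qquad
\|\rho_\alpha(\bA,\bB)\|_q\le C'|D|^\kappa,
\end{equation}
where $C'$ depends in addition on $\alpha,\kappa,q$.
\end{lemma}

\begin{proof}
Put $R^k=\bA^k-\bB^k$. By (\ref{Chen}),
\begin{equation}\label{ChenR}
\delta R^k_{s,u,t}=\sum_{0<j<k}\big(R^j_{s,u}\otimes\bA^{k-j}_{u,t}
+\bB^j_{s,u}\otimes R^{k-j}_{u,t}\big).
\end{equation}
When $[s,t]$ is contained in a cell, both (\ref{size}) and (\ref{diff}) follow
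from (\ref{L1}), because $t-s\le|D|$.

\emph{Step 1: the bound (\ref{size}) for $s,t\in D$.} The case $k=1$ is
immediate from (\ref{L2}). Let $k\in\{2,3\}$ and assume the bound at the lower
levels. Then (\ref{Chen}) and (\ref{product}) give
$\|\delta\bA^k_{s,u,t}\|_2\le C(t-s)^{kH}$. As $kH>1/2$, Lemma \ref{sew} bounds
$\|\bA^k_{s,t}-\E\bA^k_{s,t}\|_2$ by $C(t-s)^{kH}$. The mean is at most
$C(t-s)^{2H}$ for $k=2$, by (\ref{L2}), and is zero for $k=3$. The same applies
to $\bB$.

\emph{Step 2: the bound (\ref{diff}) for $s,t\in D$.} On $D$ we have $R^1=0$.
Hence $R^2$ is additive there, by (\ref{ChenR}), and it is centered, by
(\ref{L2}). Summing over the cells $I\subset[s,t]$, Lemma \ref{orth} gives
\[
\|R^2_{s,t}\|_2^2\le C\sum_I|I|^{4H}\le C|D|^{2\eta}(t-s).
\]
This is (\ref{diff}) for $k=2$, since $2H-\eta=1/2$. Next, for $s\le u\le t$ in
$D$,
\[
\|\delta R^3_{s,u,t}\|_2=\|R^2_{s,u}\otimes Z_{u,t}+Z_{s,u}\otimes R^2_{u,t}\|_2
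\le C|D|^\eta(t-s)^{3H-\eta}.
\]
As $R^3$ is centered and $3H-\eta=H+1/2>1/2$, Lemma \ref{sew} gives
(\ref{diff}) for $k=3$.

\emph{Step 3: arbitrary times.} If $[s,t]$ is not contained in a cell, cut it at
the first and last points of $D$ that it contains. Both bounds are known on each
of the three pieces. All the exponents $jH-\eta$ are nonnegative. So
(\ref{Chen}), (\ref{ChenR}) and (\ref{product}) carry the two bounds from two
adjacent intervals to their union, with a larger constant. We do this twice.

Finally, (\ref{size}) and (\ref{diff}) together give
\[
\|R^k_{s,t}\|_2\le C(t-s)^{kH}\min\Big\{1,\frac{|D|}{t-s}\Big\}^{\eta}
\le C|D|^\kappa(t-s)^{k(H-\kappa)}.
\]
By hypercontractivity, this bound and (\ref{size}) hold in every $L^q$. Theorem
\ref{Kolm}, with $\beta=H-\kappa$, yields (\ref{holder}).
\end{proof}

It remains to exhibit two pairs of local lifts.

\begin{proof}[Proof of Theorem \ref{good}]
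(i) We claim that $S(X^{\Delta_n})$ and $S(X^{\Delta_{n+1}})$ are
$\Delta_n$-local lifts of $X$, with a constant independent of $n$. Let $[s,t]$
lie in a cell $I$ of $\Delta_n$. On $[s,t]$, either path has at most two linear
pieces. Their increments belong to $\cP_1(I)$ and have $L^2$ norm at most
\[
\sqrt d\,(t-s)\,2^{(n+1)(1-H)}\le2\sqrt d\,(t-s)^H.
\]
The lift of a linear piece is the exponential of its increment, so (\ref{L1})
follows from (\ref{product}). The identities (\ref{L2}) hold on each full linear
piece, and hence on $I$. This proves the claim.

By (\ref{holder}),
$\|\rho_\alpha(S(X^{\Delta_n}),S(X^{\Delta_{n+1}}))\|_q\le C2^{-n\kappa}$. These
bounds are summable, which proves (i). They also show that $|\bX|_\alpha$ has
moments of all orders.

(ii) We first record that, for all $s<t$ and $k\le3$,
\begin{equation}\label{lift}
\bX^k_{s,t}\in\cP_k([s,t]),\quad\|\bX^k_{s,t}\|_2\le C(t-s)^{kH},\quad
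\E\bX^2_{s,t}=\tfrac12(t-s)^{2H}\,\mathrm{Id}.
\end{equation}
If $s,t$ are dyadic, these properties hold for $S(X^{\Delta_n})$ once
$s,t\in\Delta_n$, by (\ref{L2}) and (\ref{size}), and they pass to the limit in
$L^2$. In general, approximate $[s,t]$ from the inside by intervals with dyadic
endpoints, and use the continuity of $(s,t)\mapsto\bX_{s,t}$ in $L^2$.

By (\ref{lift}), $\bB=S''(\bX)$ is a $D$-local lift of $X\oplus X$, with a
constant independent of $D$. We check that the same is true of
$\bA=S'(X^D,\bX)$. On a cell $[a,b]$, the derivative of $X^D$ is
$X_{a,b}/(b-a)$. For $[s,t]\subset[a,b]$, consider a term of level $k$ in
(\ref{joint}) with $j$ factors $\dot h$. By (\ref{lift}) and (\ref{product}),
its integrand lies in the closed space $\cP_k([a,b])$. So does the integral, and
its $L^2$ norm is at most
\[
C(t-s)^j(b-a)^{j(H-1)}(t-s)^{(k-j)H}\le C(t-s)^{kH}.
\]
This is (\ref{L1}). Clearly $\bA^1_{a,b}=X_{a,b}\oplus X_{a,b}$. With
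$Y=\frac1{b-a}\int_a^bX_{a,u}\,du$, formula (\ref{joint}) gives
\[
\bA^2_{a,b}=\begin{pmatrix}
\frac12X_{a,b}\otimes X_{a,b}&X_{a,b}\otimes(X_{a,b}-Y)\\[2pt]
Y\otimes X_{a,b}&\bX^2_{a,b}\end{pmatrix}.
\]
Now
\[
\E(X_{a,u}\otimes X_{a,b})
=\tfrac12\big[(b-a)^{2H}+(u-a)^{2H}-(b-u)^{2H}\big]\mathrm{Id},
\]
and the last two terms in the bracket cancel when we average over $u\in[a,b]$.
Hence each of the four blocks has mean $\frac12(b-a)^{2H}\mathrm{Id}$, which is
(\ref{L2}). Lemma \ref{compare} now gives (ii).

(iii) Take $\alpha=1/p$, and note that $[p]\le3$. Convergence in $L^q$ follows
from (ii), from (\ref{metrics}) with $\bx=S'(X^{D^n},\bX)$, from the first bound
in (\ref{holder}), and from H\"older's inequality. If $\sum_n|D^n|^r<\infty$,
choose $q$ with $q\kappa\ge r$. Then
$\sum_n\rho_\alpha(S'(X^{D^n},\bX),S''(\bX))^q$ has finite expectation by (ii),
so its terms tend to $0$ almost surely.
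\end{proof}

\section{Anticipating Equations Driven by Fractional Brownian Motion}

\subsection{The rough path solution is a Stratonovich solution}

Fix $H\in(1/4,1/2]$, $p\in(1/H,[1/H]+1)$ and $\varepsilon>0$. Let $y_0$ be any
random point of $\R^e$. Let $V_0$ and $V_1,\dots,V_d$ be random vector fields on
$\R^e$ which are almost surely $\Lip(1+\varepsilon)$ and
$\Lip(1/H+\varepsilon)$ respectively. We make no assumption of adaptedness or
integrability.

Decreasing $p$ towards $1/H$ leaves $[p]$ unchanged and strengthens the
topology. We may therefore assume that $p<1/H+\varepsilon$. Theorem \ref{ULT}
then applies for almost every sample point, and defines the rough path solution
$\by$ driven by $\bX$. It is measurable, being the almost sure limit of the
lifted solutions driven by $X^{\Delta_n}$.

\begin{theorem}\label{main}
The first level $y$ of $\by$ solves the anticipating Stratonovich equation
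(\ref{SDE}). More precisely, let $D^n$ be subdivisions of $[0,1]$ with
$|D^n|\to0$, and put
\[
z^n_t=y_0+\int_0^tV_0(y_u)\,du+\int_0^tV(y_u)\,dX^{D^n}_u .
\]
Then $d_{\omega,p}(S(z^n),\by)\to0$ in probability; in particular, $z^n\to y$ in
probability in $1/p$-H\"older norm. The convergence is almost sure for the
dyadic subdivisions, and whenever $\sum_n|D^n|^r<\infty$ for some $r>0$.
\end{theorem}

\begin{proof}
Under the summability condition, Theorem \ref{good}(iii) says that $(X^{D^n})$
is almost surely a good sequence for $\bX$. Proposition \ref{stable} is
deterministic, so it applies at each such sample point, whatever the dependence
between $X$ and the coefficients. This proves the almost sure statement.

If we only know that $|D^n|\to0$, then every subsequence has a further
subsequence with summable meshes. This gives convergence in probability.

Finally, fix $t$ and a sequence of subdivisions of $[0,t]$ with mesh tending to
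$0$. Extend them to subdivisions of $[0,1]$ with the same property. Since
$z^n_t\to y_t$ in probability, the sums (\ref{Strat}) with integrand $V(y)$
converge in probability to $y_t-y_0-\int_0^tV_0(y_u)\,du$. This is (\ref{SDE}).
\end{proof}

\begin{remark}
For $H>1/2$ the theorem holds as well, with $1/H<p<2$, and needs none of the
three lemmas. Here $[p]=1$, and a sequence is good as soon as it converges in
$1/p$-H\"older norm. For $1/p<\beta<H$, the $1/p$-H\"older norm of $X^D-X$ is at
most $C|D|^{\beta-1/p}$ times the $\beta$-H\"older norm of $X$. So Proposition
\ref{stable} applies directly.
\end{remark}

\subsection{Wong--Zakai approximations}

\begin{corollary}
In the setting of Theorem \ref{main}, let $y^n$ solve the ordinary differential
equation $dy^n=V_0(y^n)\,dt+V(y^n)\,dX^{D^n}$ from $y_0$. Then $y^n\to y$ in
$1/p$-H\"older norm, in probability. The convergence is almost sure if
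$\sum_n|D^n|^r<\infty$ for some $r>0$.
\end{corollary}

\begin{proof}
Projecting Theorem \ref{good}(iii) onto the first summand shows that
$S(X^{D^n})\to\bX$ almost surely under the summability condition. Apply Theorem
\ref{ULT}, and pass to subsequences in the general case.
\end{proof}

\end{document}
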